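\documentclass[a4paper,oneside,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={2.5cm,3.5cm},hmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\widehat{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cvd}{\underset{n\to\infty}{\overset{\mathrm{(d)}}{\longrightarrow}}}

\title{\bf SCALING LIMITS FOR THE UNIFORM INFINITE WELL-LABELED TREE
BY REJECTION SAMPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Gall and M\'enard proved that the rescaled contour functions of the uniform
infinite well-labeled tree converge to a pair of correlated eternal conditioned
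Brownian snakes. We give a short proof of this theorem. Each side of the tree is
obtained from an unconditioned forest by rejecting the trees that would carry a
nonpositive label, and the limit is obtained from an unconditioned Brownian snake
by the same rule. The rule passes to the limit path by path, so that no estimate
on conditioned trees is needed. We also give a short derivation of the resulting
limit theorems for the profile of distances and the volume of balls in the uniform
infinite quadrangulation.
\end{abstract}

\section{Introduction}

The aim of this work is to give a simpler proof of the invariance principle that
governs distances from the root in the uniform infinite quadrangulation. This
random map was defined by Krikun \cite{Kr} as a local limit of large uniform
quadrangulations, following the work of Angel and Schramm \cite{AS} on
triangulations. Chassaing and Durhuus \cite{CD} built an infinite quadrangulation
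from a random tree with positive labels, the uniform infinite well-labeled tree,
and M\'enard \cite{Me} showed that the two maps have the same law. Labels in the
tree are distances from the root in the map.

The tree has a single infinite branch, its spine. Walking around the tree on the
left of the spine, and recording heights and labels, one gets two functions
$C^{(L)}$ and $V^{(L)}$. The right side gives $C^{(R)}$ and $V^{(R)}$. Le Gall and
M\'enard \cite[Theorem 5]{LGM} proved that
\begin{align}
\label{main}
&\Big(\Big(\frac1n C^{(L)}(n^2s),\sqrt{\frac{3}{2n}}\,V^{(L)}(n^2s)\Big)_{s\geq0},
\Big(\frac1n C^{(R)}(n^2s),\sqrt{\frac{3}{2n}}\,V^{(R)}(n^2s)\Big)_{s\geq0}\Big)
\notag\\
&\qquad\qquad\cvd
\Big(\big(\zeta^{(L)}_s,\W^{(L)}_s\big)_{s\geq0},
\big(\zeta^{(R)}_s,\W^{(R)}_s\big)_{s\geq0}\Big),
\end{align}
where the limit consists of the lifetime and endpoint processes of a pair of
correlated eternal conditioned Brownian snakes. From \eqref{main} they deduced the
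scaling limits of the profile of distances and of the volume of balls
\cite[Theorem 6]{LGM}. We prove both results in full, as Theorems \ref{th:main}
and \ref{th:profile} below.

The difficulty in \eqref{main} is that the subtrees branching off the spine are
conditioned to have positive labels. The proof in \cite{LGM} treats large and small
subtrees separately. It first finds the asymptotic law of one large conditioned
subtree, using the convergence of discrete snakes of a given size (Proposition 3
there). It then proves that the point measures of large subtrees converge, by
Laplace functionals and tightness (Proposition 4 and Corollary 1). Finally it
controls the small subtrees by uniform bounds on moduli of continuity (Lemmas 1
and 2).

Our proof needs none of these steps. We take a sequence of independent
\emph{unconditioned} trees and offer them one at a time to the first vacant vertex
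of the spine. A tree is accepted if its labels, once shifted by the label of that
vertex, are all positive. This produces the conditioned subtrees exactly. The
contour functions of the well-labeled tree are therefore given by an explicit
formula \eqref{discrete}, in terms of the spine labels and of the unconditioned
forest with some time intervals cut out. The limit is given by the same formula
\eqref{continuous}, in terms of a Bessel process and an unconditioned Brownian
snake. To pass from one formula to the other, we check that the proportion of
rejected trees tends to $0$, and that the decision to accept the tree explored at a
given time converges. Large and small subtrees are handled together, and no
tightness argument is required for the conditioned tree.

The two limit theorems that we start from, for the spine labels and for an
unconditioned forest, are known results which are also quoted in \cite{LGM}.
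Neither involves conditioned subtrees. We include their short proofs, so that the
whole argument rests on the description of the tree in \cite{CD} and on textbook
facts. For the profile of distances one must also know that small labels do not
reappear far from the root. Here the estimates of \cite[Lemma 3]{LGM} are replaced
by one computation with the transition kernel of the spine (Lemma \ref{lem:shift}).

Let us indicate the sources of these ideas. Writing a label as a spine label,
evaluated at a local time, plus a label in an independent forest is the usual
method when there is no positivity constraint: see Curien, M\'enard and Miermont
\cite[Section 4.2]{CMM}, which is the argument closest to ours, and Bettinelli
\cite{Be}. Rejection sampling goes back to von Neumann \cite{vN}. Erasing
excursions of a snake by a time change is familiar from the special Markov property
\cite{LG95}, and is used in \cite{LGM} to discard small subtrees. What we add is
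the use of rejection to reduce the constrained problem to the unconstrained one.
Among later works, Caraceni and Curien \cite{CC} give a half-plane analogue of
\eqref{main} in the spirit of \cite{LGM}, and Curien and Le Gall \cite{CLG}
construct the Brownian plane from the limit in \eqref{main}. We know of no earlier
proof of \eqref{main} by a method other than that of \cite{LGM}.

Section \ref{sec:prelim} gathers the definitions and the known results. The
convergence \eqref{main} is proved in Section \ref{sec:tree}, and Section
\ref{sec:dist} deals with the quadrangulation.

\smallskip
\noindent{\it Notation.} We set $c_n=\sqrt{3/(2n)}$. Real sequences indexed by
$\mathbb Z_+$ are extended to $\R_+$ by linear interpolation. Spaces of continuous
functions on $\R_+$ carry the topology of locally uniform convergence. Recall that
continuous functions $f_n$ converge locally uniformly to $f$ if and only if
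$f_n(s_n)\to f(s)$ whenever $s_n\to s$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Labeled trees}

A labeled tree is a rooted plane tree with integer labels on its vertices, which
vary by at most $1$ along each edge. The contour of a finite labeled tree $\theta$
is the walk that goes around $\theta$ from left to right, starting and ending at
the root and crossing one edge per unit of time. We write $V_*(\theta)$ for the
smallest label of $\theta$.

Let $\rho_l$ be the law of a Galton--Watson tree with offspring distribution
$(2^{-k-1})_{k\geq0}$, whose root has label $l$ and whose label increments along
edges are independent and uniform on $\{-1,0,1\}$. For $l\geq1$ we have
\cite[Proposition 2.4]{CD}
\[
p_l:=\rho_l(V_*>0)=\frac{l(l+3)}{(l+1)(l+2)},
\]
and we put $\widehat\rho_l=\rho_l(\,\cdot\mid V_*>0)$. We also set $d_0=0$
and\footnote{Up to a constant factor, this is formula (14) of \cite{CD}. The leading
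coefficient $5$ is misprinted as $4$ in the arXiv version of \cite{LGM}.}
\[
d_l=p_l\,(5l^4+30l^3+59l^2+42l+4),\qquad l\geq1 .
\]
The sequence $(d_l)$ is increasing and $d_l\sim5l^4$.

\subsection{The infinite tree and the infinite quadrangulation}
\label{sec:infinite}

The uniform infinite well-labeled tree $\Theta$ is the local limit in distribution,
as $N\to\infty$, of a uniform labeled tree with $N$ edges, positive labels and root
label $1$. We only use the following description of its law.

\begin{theorem}[{\cite[Sections 4 and 5]{CD}}]
\label{th:CD}
The tree $\Theta$ has a.s. a unique spine. Let $X_i$ be the label of the spine
vertex at height $i\geq0$, and let $L_i$ and $R_i$ be the finite subtrees rooted at
this vertex on the left and on the right of the spine.
\begin{enumerate}
\item The process $X$ is a Markov chain on $\{1,2,\ldots\}$ started at $1$, with
transition kernel
\[
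\Pi(l,l')=\frac{p_l^2}{3}\,\frac{d_{l'}}{d_l}\,\mathbf 1_{\{|l-l'|\leq1\}},
\]
and $X_i\to\infty$ a.s.
\item Given $X$, the trees $L_0,R_0,L_1,R_1,\ldots$ are independent, and $L_i$ and
$R_i$ have law $\widehat\rho_{X_i}$.
\end{enumerate}
\end{theorem}

The left contour of $\Theta$ follows the contour of $L_0$, takes one step up the
spine, follows the contour of $L_1$, and so on. We let $C^{(L)}(k)$ and
$V^{(L)}(k)$ be the height in $\Theta$ and the label of the vertex visited at time
$k$. The functions $C^{(R)}$ and $V^{(R)}$ are defined in the same way from the
mirror images of the trees $R_i$. Note that $\widehat\rho_l$ is invariant under
taking mirror images.

By \cite[Section 6]{CD} and \cite{Me}, the uniform infinite quadrangulation
$\mathbf q$ can be constructed from $\Theta$ so that its vertices are the root
vertex $\partial$ and the vertices of $\Theta$, and so that the graph distance
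$d_{gr}(\partial,v)$ equals the label of $v$ for every vertex $v$ of $\Theta$.

Throughout the paper, $Z$ is a nine-dimensional Bessel process started at $0$.
Almost surely, $Z_r>0$ for all $r>0$ and $Z_r\to\infty$ as $r\to\infty$. Set
$X^{(n)}(r)=c_nX_{nr}$. The next result, due to M\'enard \cite{Me}, is an instance
of a theorem of Lamperti \cite{La}.

\begin{proposition}
\label{prop:spine}
The processes $X^{(n)}$ converge in distribution to $Z$ in $C(\R_+,\R)$.
\end{proposition}

\begin{proof}
Given $X_i=l$, the increment $X_{i+1}-X_i$ has mean $8/(3l)+O(l^{-2})$ and second
moment $1-p_l^2/3=2/3+O(l^{-2})$. Hence $X_{i+1}^2-X_i^2$ has conditional mean
$6+O(1/l)$ and conditional variance $8l^2/3+O(l)$. Consider the Doob decomposition
of $Y^{(n)}_t=c_n^2X_{\lfloor nt\rfloor}^2$. Since $X_i\to\infty$, its predictable
part tends to $9t$, locally uniformly, a.s. On a bounded time interval, and until
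$Y^{(n)}$ exceeds a fixed level, the jumps of both parts are $O(n^{-1/2})$, and the
predictable quadratic variation of the martingale part is
$4\int_0^tY^{(n)}_s\,\dd s+O(n^{-1/2})$. These are the hypotheses of the diffusion
approximation theorem \cite[Theorem 7.4.1]{EK}. Thus $Y^{(n)}$ converges in
distribution to the unique solution of $\dd Y_t=9\,\dd t+2\sqrt{|Y_t|}\,\dd B_t$,
$Y_0=0$, which is $Z^2$. Interpolation changes $c_nX$ by at most $c_n$, and the
result follows.
\end{proof}

\subsection{The unconditioned Brownian snake}
\label{sec:snake}

Only lifetimes and endpoints of snakes appear in \eqref{main}, so we identify a
snake with this pair of processes. Let $B$ be a linear Brownian motion started at
$0$, and set $\Lambda_t=-\min_{[0,t]}B$ and $\zeta_t=B_t+\Lambda_t$. Given $\zeta$,
let $\W$ be the continuous centered Gaussian process with covariance
$\min_{[s,t]}\zeta$ at times $s\leq t$. Then $(\zeta,\W)$ is the Brownian snake
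started at $0$. We need three standard facts, for which we refer to
\cite[Chapters VI and XII]{RY} and \cite[Chapters IV--VI]{LGbook}.
\begin{enumerate}
\item[(a)] Almost surely, the zero set of $\zeta$ has Lebesgue measure zero and
$\W$ vanishes on it. The level sets of $\Lambda$ that are not single points are
exactly the closures $[\alpha,\beta]$ of the excursion intervals of $\zeta$ away
from $0$.
\item[(b)] With each excursion interval $]\alpha,\beta[$, associate
$r=\Lambda_\alpha$ and
$\omega=(\zeta_{(\alpha+s)\wedge\beta},\W_{(\alpha+s)\wedge\beta})_{s\geq0}$. The
pairs $(r,\omega)$ form a Poisson point process with intensity
$2\,\dd r\,\N_0(\dd\omega)$. Here $\N_0$ is the excursion measure of the Brownian
snake, normalized by $\N_0(\sup\zeta>h)=1/(2h)$.
\item[(c)] If $W_*(\omega)$ is the minimum of the second component of $\omega$, then
$\N_0(W_*\leq-z)=3/(2z^2)$ for every $z>0$. In particular $\N_0(W_*=-z)=0$ and
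$\N_0(W_*>-z)=\infty$.
\end{enumerate}
We write $\sigma(\omega)$ for the duration of $\omega$.

\subsection{Convergence of the unconditioned forest}
\label{sec:forest}

Let $\theta_0,\theta_1,\ldots$ be independent trees with law $\rho_0$. We explore
this forest by following the contour of $\theta_0$, taking one \emph{linking step}
to the root of $\theta_1$, following the contour of $\theta_1$, and so on. At time
$k$, let $J(k)$ be the index of the current tree, and let $H(k)$ and $U(k)$ be the
height and the label of the current vertex in that tree. During a linking step,
$J$ increases by $1$ and $H=U=0$. At all other times $J$ is constant. Set
\[
H^{(n)}(t)=\frac1nH(n^2t),\qquad J^{(n)}(t)=\frac1nJ(n^2t),\qquad
U^{(n)}(t)=c_nU(n^2t).
\]
The following result is classical; see for instance \cite[Section 4.2]{CMM}.

\begin{proposition}
\label{prop:forest}
The processes $(H^{(n)},J^{(n)},U^{(n)})$ converge in distribution to
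$(\zeta,\Lambda,\W)$ in $C(\R_+,\R^3)$.
\end{proposition}

\begin{proof}
The process $S=H-J$ is a simple random walk and $J(t)=-\min_{[0,t]}S$. So Donsker's
theorem gives the convergence of $(H^{(n)},J^{(n)})$. Given $S$, each $c_nU(k)$ is
a sum of independent centered edge variables bounded by $c_n$, and the covariance
of $c_nU(k)$ and $c_nU(k')$ is $n^{-1}\min_{[k,k']}H$ for integers $k\leq k'$.
Lindeberg's theorem then gives the convergence of the finite-dimensional marginals
of $U^{(n)}$, jointly with $(H^{(n)},J^{(n)})$.

Given $S$, the difference $U(k')-U(k)$ is a sum of $D$ independent variables uniform
on $\{-1,0,1\}$, where
\[
D=H(k)+H(k')-2\min_{[k,k']}H\leq2\Big(\max_{[k,k']}S-\min_{[k,k']}S\Big).
\]
With Doob's inequality we get
$E[(U(k')-U(k))^8]\leq\kappa E[D^4]\leq\kappa'(k'-k)^2$, and therefore
$E[(U^{(n)}(t)-U^{(n)}(s))^8]\leq\kappa''(t-s)^2$ for all $s,t\geq0$, with absolute
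constants. By Kolmogorov's criterion, the sequence $(U^{(n)})$ is tight.
\end{proof}

\section{Scaling limit of the tree}
\label{sec:tree}

\subsection{The eternal conditioned snake by rejection}

We recall the definition of the limit from \cite[Section 3.1]{LGM}. Given $Z$, let
$\sum_i\delta_{(r_i,\omega_i)}$ be a Poisson point process with intensity
\begin{equation}
\label{intensity}
2\,\mathbf 1_{\{Z_r+W_*(\omega)>0\}}\,\dd r\,\N_0(\dd\omega),
\end{equation}
and put $\tau_u=\sum_{r_i\leq u}\sigma(\omega_i)$, with $\tau_{0-}=0$. The function
$\tau$ is finite by (b). It is strictly increasing and tends to infinity, by (c)
and because $Z$ is bounded away from $0$ on $[\varepsilon,\infty[$ for every
$\varepsilon>0$. For $s\geq0$, let $u$ be the unique number such that
$\tau_{u-}\leq s\leq\tau_u$, and set
\[
F(s)=
\begin{cases}
(u,Z_u)+\omega_i(s-\tau_{u-})&\text{if $u=r_i$ for some $i$,}\\
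(u,Z_u)&\text{otherwise.}
\end{cases}
\]
The two components of $F$ are the lifetime and the endpoint of the \emph{eternal
conditioned Brownian snake}. A \emph{correlated pair} of such snakes is obtained by
using the same $Z$ and two point processes that are independent given $Z$.

Now let $(\zeta,\Lambda,\W)$ be as in subsect.~\ref{sec:snake} and independent of
$Z$. Say that an excursion interval $]\alpha,\beta[$ of $\zeta$ is \emph{accepted}
if the number
\begin{equation}
\label{margin}
Z_{\Lambda_\alpha}+\min_{[\alpha,\beta]}\W
\end{equation}
is positive. By (b), given $Z$, the accepted excursions form a Poisson point process
with intensity \eqref{intensity}. We use this point process to construct $F$. Since
$\int_0^\infty\N_0(W_*=-Z_r)\,\dd r=0$ by (c), almost surely none of the numbers
\eqref{margin} is zero.

Let $\chi$ be the indicator function of the union of the accepted intervals, and let
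$A(t)=\int_0^t\chi(v)\,\dd v$. Then $A(t)\to\infty$ as $t\to\infty$, and for every
$t\geq0$,
\begin{equation}
\label{continuous}
F(A(t))=\big(\Lambda_t,Z_{\Lambda_t}\big)+\chi(t)\,\big(\zeta_t,\W_t\big).
\end{equation}
To see this, let $u=\Lambda_t$. If the level set $\{\Lambda=u\}$ is the closure of
an accepted interval $]\alpha,\beta[$, then $A(t)=\tau_{u-}+t-\alpha$, and both
sides equal $(u,Z_u)+(\zeta_t,\W_t)$. Otherwise $A(t)=\tau_{u-}=\tau_u$, and both
sides equal $(u,Z_u)$.

\subsection{The well-labeled tree by rejection}

Let $X$ be the Markov chain of Theorem \ref{th:CD}, and let
$\theta_0,\theta_1,\ldots$ be the forest of subsect.~\ref{sec:forest}, independent
of $X$. We examine the trees in turn, and write $I(j)$ for the number of accepted
trees among $\theta_0,\ldots,\theta_{j-1}$, with $I(0)=0$. The tree $\theta_j$ is
\emph{accepted} if
\[
X_{I(j)}+V_*(\theta_j)>0 .
\]
In that case, we let $L_{I(j)}$ be the tree $\theta_j$ with $X_{I(j)}$ added to all
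its labels.

Given $X$, the tree $L_i$ is thus the first one with positive labels in a sequence
of independent trees with law $\rho_{X_i}$, and this sequence is independent of the
trees examined earlier. Hence all the $L_i$ are well defined a.s., and given $X$
they are independent with laws $\widehat\rho_{X_i}$. We produce the mirror images of
the $R_i$ in the same way, from a second independent forest. By Theorem
\ref{th:CD}, the resulting tree has the law of $\Theta$.

Few trees are rejected. Indeed, fix $l\geq1$. Since $X_{I(j)}\to\infty$, all but
finitely many rejected trees satisfy $V_*(\theta_j)\leq-l$. By the law of large
numbers, the rejected indices have upper density at most
$\rho_0(V_*\leq-l)=1-p_l$. Letting $l\to\infty$, we get
\begin{equation}
\label{density}
I(j)/j\underset{j\to\infty}{\longrightarrow}1\qquad\text{a.s.}
\end{equation}

Let $\chi^{(n)}(t)=1$ if, at time $n^2t$, the exploration of the forest is in an
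accepted tree or in the linking step that follows one, and let $\chi^{(n)}(t)=0$
otherwise. Formally, $\chi^{(n)}(t)=1$ if and only if
$\theta_{\lfloor J(n^2t)\rfloor}$ is accepted. Set
\[
A^{(n)}(t)=\int_0^t\chi^{(n)}(v)\,\dd v,\quad
K^{(n)}(t)=\frac1nI\big(J(n^2t)\big),\quad
F^{(n)}(s)=\Big(\frac1nC^{(L)}(n^2s),\,c_nV^{(L)}(n^2s)\Big).
\]
Then, for every $t\geq0$,
\begin{equation}
\label{discrete}
F^{(n)}\big(A^{(n)}(t)\big)=\Big(K^{(n)}(t),X^{(n)}\big(K^{(n)}(t)\big)\Big)
+\chi^{(n)}(t)\,\big(H^{(n)}(t),U^{(n)}(t)\big).
\end{equation}
To see this, run the left contour of $\Theta$ with the clock $n^2A^{(n)}(t)$, and
consider a tree $\theta_j$ with $I(j)=i$. If $\theta_j$ is accepted, the left contour
goes around $L_i$ while $\theta_j$ is explored, with height $i+H$ and label $X_i+U$.
During the following linking step it climbs one edge of the spine, while
$I\circ J$ increases linearly from $i$ to $i+1$. If $\theta_j$ is rejected, then
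during its exploration and the following linking step the left contour waits at the
spine vertex of height $i$, and $I\circ J=i$. In each case \eqref{discrete} holds.

\subsection{Convergence of the contour functions}

\begin{theorem}
\label{th:main}
Let $(\zeta^{(L)},\W^{(L)})$ and $(\zeta^{(R)},\W^{(R)})$ form a correlated pair of
eternal conditioned Brownian snakes. Then \eqref{main} holds, in the sense of weak
convergence of laws on $C(\R_+,\R^2)^2$.
\end{theorem}

\begin{proof}
By \eqref{density}, $I(nr)/n\to r$ locally uniformly in $r$, a.s. Together with
Propositions \ref{prop:spine} and \ref{prop:forest} and independence, this gives
\begin{equation}
\label{inputs}
\big(X^{(n)},H^{(n)},U^{(n)},J^{(n)},K^{(n)}\big)\longrightarrow
\big(Z,\zeta,\W,\Lambda,\Lambda\big)
\end{equation}
in distribution. The same convergence holds jointly for the second forest, with the
same $Z$ and an independent snake. By the Skorokhod representation theorem, we may
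assume that both convergences are almost sure. The chain and the forests then depend
on $n$, but they are determined by the rescaled processes, so that \eqref{discrete}
remains true for each $n$.

The two limiting snakes yield a correlated pair through \eqref{continuous}. By
symmetry, it is therefore enough to prove that $F^{(n)}\to F$ locally uniformly,
a.s. We discard a null set, and the rest of the proof is deterministic.

\smallskip
\noindent{\it Step 1. If $t_n\to t$ and $\zeta_t>0$, then
$\chi^{(n)}(t_n)=\chi(t)$ for all large $n$.}

Let $]\alpha,\beta[$ be the excursion interval of $\zeta$ containing $t$. For large
$n$ we have $H^{(n)}(t_n)>0$, so that the time $n^2t_n$ falls in the contour of a
tree $\theta_j$, where $j$ depends on $n$. In rescaled time, this contour occupies
the interval
\[
[\alpha_n,\beta_n]=\{v\geq0:J^{(n)}(v)=J^{(n)}(t_n)\}.
\]
If $v\notin[\alpha,\beta]$, then $\Lambda_v\neq\Lambda_t$ by (a), and so
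$v\notin[\alpha_n,\beta_n]$ for large $n$. If $v\in\,]\alpha,\beta[$, then for large
$n$ the function $H^{(n)}$ is positive between $v$ and $t_n$, and so
$v\in[\alpha_n,\beta_n]$. Hence $\alpha_n\to\alpha$ and $\beta_n\to\beta$. By
\eqref{inputs},
\[
c_n\big(X_{I(j)}+V_*(\theta_j)\big)
=X^{(n)}\big(K^{(n)}(t_n)\big)+\min_{[\alpha_n,\beta_n]}U^{(n)}
\underset{n\to\infty}{\longrightarrow}Z_{\Lambda_\alpha}+\min_{[\alpha,\beta]}\W .
\]
The limit is one of the numbers \eqref{margin}, so it is not zero. Thus, for large
$n$, the tree $\theta_j$ is accepted if and only if $]\alpha,\beta[$ is accepted.

\smallskip
\noindent{\it Step 2. If $t_n\to t$, then $A^{(n)}(t_n)\to A(t)$ and
$F^{(n)}(A^{(n)}(t_n))\to F(A(t))$.}

By Step 1 and (a), $\chi^{(n)}\to\chi$ Lebesgue almost everywhere. The first claim
follows by dominated convergence. For the second, compare the right-hand sides of
\eqref{discrete} and \eqref{continuous}. The first terms converge by
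\eqref{inputs}. If $\zeta_t>0$, the second terms converge by \eqref{inputs} and
Step 1. If $\zeta_t=0$, they converge because
$(H^{(n)}(t_n),U^{(n)}(t_n))\to(\zeta_t,\W_t)=(0,0)$.

\smallskip
\noindent{\it Step 3. If $s_n\to s$, then $F^{(n)}(s_n)\to F(s)$.}

Choose $T$ with $A(T)>s$. For large $n$ we have $A^{(n)}(T)>s_n$, so there is
$t_n\in[0,T]$ with $A^{(n)}(t_n)=s_n$. Every subsequence has a further subsequence
along which $t_n$ converges to some $t$. Along it, Step 2 gives $A(t)=s$ and
$F^{(n)}(s_n)\to F(A(t))=F(s)$. This proves the claim of Step 3, which is the
locally uniform convergence of $F^{(n)}$ to $F$.
\end{proof}

\section{The profile of distances in the quadrangulation}
\label{sec:dist}

We first bound from below the probability that all labels beyond a given vertex of
the spine are large. The bound is suggested by \cite[Lemma 2.5]{CD}, according to
which $d_{l-k}/d_l$ is the asymptotic proportion of trees with all labels above $k$
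among large trees with positive labels and root label $l$.

\begin{lemma}
\label{lem:shift}
For all integers $m,k\geq0$,
\[
P\big[V_*(L_i)>k\text{ and }V_*(R_i)>k\text{ for every }i\geq m\,\big|\,X_m\big]
\geq\frac{d_{(X_m-k)^+}}{d_{X_m}} .
\]
\end{lemma}

\begin{proof}
We may condition on $X_m=x_0$ with $x_0>k$. For $x,y>k$, a shift of labels gives
$\widehat\rho_x(V_*>k)=p_{x-k}/p_x$, and so
\[
\widehat\rho_x(V_*>k)^2\,\Pi(x,y)=\frac{\varphi(x)}{\varphi(y)}\,\Pi(x-k,y-k),
\qquad\text{where }\varphi(x)=\frac{d_{x-k}}{d_x}\leq1 .
\]
By Theorem \ref{th:CD}, the probability that the required inequalities hold for
$m\leq i<m+N$ is at least
\[
\sum_{x_1,\ldots,x_N>k}\ \prod_{i=0}^{N-1}\widehat\rho_{x_i}(V_*>k)^2\,\Pi(x_i,x_{i+1})
=\sum_{x_1,\ldots,x_N>k}\frac{\varphi(x_0)}{\varphi(x_N)}
\prod_{i=0}^{N-1}\Pi(x_i-k,x_{i+1}-k)\geq\varphi(x_0),
\]
since $\Pi$ is a transition kernel. Let $N\to\infty$.
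\end{proof}

The rescaled profile of distances of $\mathbf q$ is the measure on $\R_+$ given by
\[
\lambda^{(n)}_{\mathbf q}=\frac1{n^2}\sum_v\delta_{c_nd_{gr}(\partial,v)},
\]
where the sum is over the vertices of $\mathbf q$. Let $B_n(\mathbf q)$ be the set of
vertices at distance at most $n$ from $\partial$.

\begin{theorem}
\label{th:profile}
With the notation of Theorem \ref{th:main}, the formula
\[
\langle\mathcal I,g\rangle=\frac12\int_0^\infty
\Big(g\big(\W^{(L)}_s\big)+g\big(\W^{(R)}_s\big)\Big)\,\dd s
\]
defines a random Radon measure $\mathcal I$ on $\R_+$, and
$\lambda^{(n)}_{\mathbf q}$ converges in distribution to $\mathcal I$ for the vague
topology. Moreover,
\[
n^{-4}\,\#B_n(\mathbf q)\cvd\frac94\,\mathcal I([0,1]).
\]
\end{theorem}

\begin{proof}
Write $V^{(L,n)}(s)=c_nV^{(L)}(n^2s)$, and fix $a,h,T>0$. If $K^{(n)}(T)>h$, the left
contour has reached the spine vertex of height $\lfloor nh\rfloor$ by time
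$n^2A^{(n)}(T)\leq n^2T$. From then on it only visits the trees $L_i$ with
$i\geq\lfloor nh\rfloor$. Apply Lemma \ref{lem:shift} with $m=\lfloor nh\rfloor$ and
$k=\lfloor a/c_n\rfloor$. Using \eqref{inputs} and $d_l\sim5l^4$, we get
\[
\limsup_{n\to\infty}P\Big[\inf_{s\geq T}V^{(L,n)}(s)<a\Big]
\leq P[\Lambda_T\leq h]+1-E\Big[\big((1-a/Z_h)^+\big)^4\Big].
\]
Letting $T\to\infty$ and then $h\to\infty$ gives
\begin{equation}
\label{tail}
\lim_{T\to\infty}\limsup_{n\to\infty}P\Big[\inf_{s\geq T}V^{(L,n)}(s)<a\Big]=0 .
\end{equation}
The set $\{f:\inf_{s\geq T}f(s)<a\}$ is open in $C(\R_+,\R)$. Theorem \ref{th:main}
and \eqref{tail} thus imply that $P[\inf_{s\geq T}\W^{(L)}_s<a]\to0$ as
$T\to\infty$, for every $a$. Hence $\W^{(L)}_s\to\infty$ a.s. The same holds on the
right side, and so $\mathcal I$ is a Radon measure.

Let $g$ be continuous with compact support. Each vertex of $\Theta$ other than its
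root is the upper end of exactly one edge, and the two contours together cross each
edge exactly twice. Therefore
\[
\langle\lambda^{(n)}_{\mathbf q},g\rangle=\frac{g(0)+g(c_n)}{n^2}
+\frac12\int_0^\infty
\Big(g\big(\widetilde V^{(L,n)}(s)\big)+g\big(\widetilde V^{(R,n)}(s)\big)\Big)\,\dd s,
\]
where $\widetilde V^{(L,n)}(s)$ is $c_n$ times the label of the upper end of the edge
that the left contour is crossing at time $n^2s$, and similarly on the right. We have
$|\widetilde V^{(L,n)}-V^{(L,n)}|\leq c_n$. By Theorem \ref{th:main}, the integral
over $[0,T]$ converges in distribution to the corresponding integral in the
definition of $\mathcal I$. The probability that the integral over $[T,\infty[$ is
nonzero tends to $0$ when $n\to\infty$ and then $T\to\infty$, by \eqref{tail} and its
analogue on the right. It follows that $\langle\lambda^{(n)}_{\mathbf q},g\rangle$
converges in distribution to $\langle\mathcal I,g\rangle$. By
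\cite[Theorem 16.16]{Ka}, this gives the convergence of $\lambda^{(n)}_{\mathbf q}$,
and also that of $\lambda^{(n)}_{\mathbf q}([0,r])$ for every $r$ such that
$\mathcal I(\{r\})=0$ a.s.

By the scaling properties of $Z$ and $\N_0$, the law of
$(b^{-1}\W^{(L)}_{b^4s},b^{-1}\W^{(R)}_{b^4s})_{s\geq0}$ does not depend on $b>0$. So
$\mathcal I(b\,\cdot)$ has the law of $b^4\mathcal I$. In particular
$P[\mathcal I(\{r\})>0]$ does not depend on $r>0$. This probability can be positive
for only countably many $r$, so it is zero. Finally,
\[
n^{-4}\,\#B_n(\mathbf q)=\lambda^{(n^2)}_{\mathbf q}\big([0,\sqrt{3/2}\,]\big)
\cvd\mathcal I\big([0,\sqrt{3/2}\,]\big),
\]
and the limit has the law of $\frac94\,\mathcal I([0,1])$.
\end{proof}

\end{document}
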